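\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{markov}{Spatial Markov property}
\newtheorem*{negass}{Negative association}
\newtheorem*{chernoff}{Chernoff bounds}
\newtheorem*{standing}{Standing assumptions}

\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Giant clusters of colourings in all triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
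Hurley and Pirot (2023) conjectured that almost all proper $k$-colourings of a
triangle-free graph of maximum degree $\Delta$ lie in one cluster once
$k\ge(1+\eps)\Delta/\log\Delta$. With single-vertex moves this fails for large
graphs. We prove two forms of it that hold for every triangle-free graph,
whatever its order $n$ and its girth. First, if
$k\ge(5+\eps)\Delta/\log\Delta$, then almost all colourings are connected by
moves that change $O_\Delta(\log n)$ vertices, and this move size is of optimal
order. Second, at the conjectured threshold $k\ge(1+\eps)\Delta/\log\Delta$,
moves that change an $\exp(-\Delta^{c})$ fraction of the vertices suffice. The
proofs use a local occupancy analysis of a random colouring to supply the
starting weights for a sequential recolouring process.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

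Johansson~\cite{Joh96} proved that triangle-free graphs of maximum degree
$\Delta$ can be coloured with $O(\Delta/\log\Delta)$ colours. The best known
leading constant is due to Molloy.

\begin{theorem}[Molloy~\cite{Mol19}]\label{thm:molloy}
Every triangle-free graph of maximum degree at most $\Delta$ has chromatic
number at most $(1+o(1))\Delta/\log\Delta$ as $\Delta\to\infty$.
\end{theorem}

We study how these colourings are arranged. Let $\cC_k(G)$ be the set of proper
$k$-colourings of a graph $G$, and join two of them if they differ on at most
$t$ vertices. The components of the resulting graph are the
\emph{$t$-clusters}. A \emph{cluster} is a $1$-cluster.

In a random graph of average degree $d$, the geometry of $\cC_k(G)$ changes at
$k\sim d/\log d$. Achlioptas and Coja-Oghlan~\cite{AC08} showed that below this
value the colourings \emph{shatter}: they split into exponentially many
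exponentially small pieces, at linear Hamming distance from each other. Above
it, colourings are easy to find, and Galanis and Zhang~\cite{GZ26} recently
showed how to sample them. Theorem~\ref{thm:molloy} reaches the same threshold
with no randomness in the graph. This led Hurley and Pirot to ask whether some
triangle-free graph has a shattered set of colourings above the threshold, and
to predict that none does.

\begin{conjecture}[Hurley and Pirot~\cite{HP23}]\label{conj:HP}
Fix $\eps>0$. If $G$ is triangle-free with maximum degree at most $\Delta$ and
$k\ge(1+\eps)\Delta/\log\Delta$, then some cluster contains a $1-o(1)$
proportion of $\cC_k(G)$ as $\Delta\to\infty$.
\end{conjecture}

For $k\ge\Delta+2$ every graph has just one cluster~\cite{Jer95}. For
$k=\Delta+1$ and connected graphs with $\Delta\ge3$, Feghali, Johnson and
Paulusma~\cite{FJP16} showed that at most one cluster is not a single
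colouring, and Bonamy, Bousquet and Perarnau~\cite{BBP21} showed that the
isolated colourings are rare. In the range of the conjecture, Hurley and
Pirot~\cite{HP23} proved that a given vertex is likely to take every colour
within the cluster of a random colouring. For $n$-vertex graphs of girth at
least $\log\log n$ they proved this for all vertices at once, and stated a
giant cluster as a consequence. We know of no earlier result giving a giant
cluster, in any of the senses below, for all triangle-free graphs with
$o(\Delta)$ colours.

\subsection{Results}

Conjecture~\ref{conj:HP} has to be adjusted if it is to cover graphs of
arbitrary order. The graph $K_{k,k}$ minus a perfect matching has a
$k$-colouring in which no vertex can be recoloured~\cite{CHJ08}, and a large
graph can contain many such pieces. Hurley and Pirot already observed that
their high-girth theorem does not extend to all triangle-free graphs. A simple
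construction shows how large the moves must be.

\begin{proposition}\label{prop:lower}
Let $k\ge3$. For all sufficiently large $n$ there is a connected bipartite
graph $G$ on $n$ vertices, of maximum degree at most $2k-2$, in which every
$t$-cluster with $t\le\log n/(3k\log k)$ contains at most an $\exp(-n^{1/3})$
proportion of $\cC_k(G)$.
\end{proposition}

Our main result is that moves of logarithmic size always suffice, with a number
of colours of the conjectured order. It is an analogue of Johansson's theorem
for the geometry of the set of colourings.

\begin{theorem}\label{thm:log}
For every $\eps>0$ there are $C$ and $\Delta_0$ such that the following holds
for $\Delta\ge\Delta_0$. Let $G$ be a triangle-free graph on $n\ge2$ vertices
with maximum degree at most $\Delta$, and let $k\ge(5+\eps)\Delta/\log\Delta$.
Then some $(\Delta^C\log n)$-cluster contains at least a $1-1/(n\Delta)$
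proportion of $\cC_k(G)$.
\end{theorem}

\noindent
So for fixed large $\Delta$ and $(5+\eps)\Delta/\log\Delta\le k\le\Delta/2$, the
least move size that guarantees a giant cluster in every $n$-vertex
triangle-free graph of maximum degree at most $\Delta$ is $\Theta(\log n)$.

Our second result reaches the conjectured threshold, at the cost of one larger
move.

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there are $c>0$ and $\Delta_0$ such that the following holds
for $\Delta\ge\Delta_0$, with $\eta=\exp(-\Delta^c)$. Let $G$ be a
triangle-free graph on $n$ vertices with maximum degree at most $\Delta$, let
$k\ge(1+\eps)\Delta/\log\Delta$, and let $\sigma,\sigma'$ be independent
uniformly random members of $\cC_k(G)$. With probability at least $1-\eta$, the
cluster of $\sigma$ contains a colouring that differs from $\sigma'$ on at most
$\eta n$ vertices. In particular, some $\lceil\eta n\rceil$-cluster contains at
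least a $1-\eta$ proportion of $\cC_k(G)$.
\end{theorem}

\noindent
Thus above the shattering threshold of random graphs, no triangle-free graph
has its colourings shattered into pieces more than $\eta n$ apart. We have not
been able to obtain the constant $1$ and logarithmic moves at the same time;
see Section~\ref{sec:conc}.

\subsection{Organisation}

Section~\ref{sec:prelim} collects notation and standard tools.
Section~\ref{sec:frame} states and proves three lemmas that underlie both
theorems. Section~\ref{sec:log} proves Theorem~\ref{thm:log} and
Proposition~\ref{prop:lower}, and Section~\ref{sec:sharp} proves
Theorem~\ref{thm:sharp}. We end with an open problem in Section~\ref{sec:conc}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Graphs and colourings}

Logarithms are natural. For $W\subseteq V(G)$, let $N^T[W]$ be the set of
vertices within distance $T$ of $W$. If $G$ has maximum degree at most
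$\Delta\ge2$, then $|N^T[W]|\le\Delta^{T+1}|W|$. A set of vertices is
\emph{separated} if its members are at pairwise distance at least $5$.

Given $\sigma\in\cC_k(G)$, the \emph{list} of a vertex $v$ is
$L(v)=[k]\setminus\sigma(N(v))$. Two proper colourings $\varphi,\varphi'$ are
\emph{compatible} if $\varphi(u)\ne\varphi'(v)$ for every ordered pair of
adjacent vertices $u,v$.

We use the following counting theorem.

\begin{theorem}[{Hurley and Pirot~\cite[Thm.~1.1]{HP23}}]\label{thm:count}
Fix $\alpha\in(0,1)$ and let $\Delta$ be sufficiently large. If $G$ is
triangle-free with maximum degree at most $\Delta$ and
$(1-\alpha)k\log k\ge\Delta$, then
$|\cC_k(G)|\ge\Delta^{\alpha/2}|\cC_k(G-v)|$ for every vertex $v$.
\end{theorem}

\subsection{Probabilistic tools}

The first fact is immediate from the definitions. For the other two,
see~\cite{DR98,JLR00}.

\begin{markov}
Let $\sigma$ be uniform on $\cC_k(G)$ and let $A$ be an independent set. The
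colours outside $A$ determine the lists $L(u)$ for $u\in A$. Given these
colours, the $\sigma(u)$ for $u\in A$ are independent, and $\sigma(u)$ is
uniform on $L(u)$.
\end{markov}

\begin{negass}
Throw balls independently into bins $1,\dots,k$, each ball with its own
distribution, and let $N_c$ be the number in bin $c$. If $f_1,\dots,f_k$ are
nonnegative functions, either all nondecreasing or all nonincreasing, then
$\EE\prod_cf_c(N_c)\le\prod_c\EE f_c(N_c)$.
\end{negass}

\begin{chernoff}
Let $X$ be a sum of independent $[0,1]$-valued variables, or a hypergeometric
variable, or the number of empty bins in a fixed set of bins as above. Let
$0<\theta\le1$. Then $\Pr(X\ge(1+\theta)a)\le e^{-\theta^2a/3}$ for
$a\ge\EE X$, and $\Pr(X\le(1-\theta)a)\le e^{-\theta^2a/2}$ for
$0\le a\le\EE X$.
\end{chernoff}

\section{The framework}\label{sec:frame}

Both theorems are trivial for $k\ge\Delta+2$, and both get stronger as $\eps$
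decreases. We may therefore work in the following setting.

\begin{standing}
Except in Subsection~\ref{sub:lower}, we fix $0<\eps\le1$ and
$\delta=\eps/1000$, and take $\Delta$ sufficiently large in terms of $\eps$.
The graph $G$ is triangle-free, with $n$ vertices and maximum degree at most
$\Delta$. We assume $(1+\eps)\Delta/\log\Delta\le k\le\Delta+1$, and $\sigma$
is uniform on $\cC_k(G)$. We write $s=\Delta/k$ and $\mu=ke^{-s}$, so that
\begin{equation}\label{eq:smu}
 s\le(1-\eps/2)\log\Delta\qquad\text{and}\qquad\mu\ge\Delta^{\eps/3}.
\end{equation}
\end{standing}

\subsection{The general lemmas}

The first lemma lets us ignore an exceptional set of vertices.

\begin{lemma}\label{lem:glue}
Let $\rho,\tau\in\cC_k(G)$ and $W\subseteq V(G)$. Suppose that
$\varphi_0,\dots,\varphi_T$ are proper $k$-colourings of $G-W$ such that
consecutive ones are compatible, and $\varphi_0$ and $\varphi_T$ are the
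restrictions of $\rho$ and $\tau$. Then the cluster of $\rho$ contains a
colouring that agrees with $\tau$ outside $N^T[W]$. If every component of
$G[N^T[W]]$ has at most $t$ vertices, where $t\ge1$, then $\rho$ and $\tau$ lie
in the same $t$-cluster.
\end{lemma}

The second lemma describes $\sigma$ near a typical vertex. Call a vertex $u$
\emph{long} if $|L(u)|\ge\Delta^\delta$, and \emph{short} otherwise. Call $v$
\emph{crowded} if it has at least $\Delta^{1-\delta}$ short neighbours. The
\emph{load} of a colour $c$ at $v$ is
\[
 w(v,c)=\sum_{\substack{u\in N(v)\text{ long}\\ c\in L(u)}}\frac1{|L(u)|}.
\]
Note that $\sum_cw(v,c)\le\Delta$. Let
\[
 M(v)=\{c\in L(v): w(v,c)\le s+\delta\log\Delta\}.
\]
We say that $v$ is \emph{good} if it is not crowded, $|L(v)|\ge\mu/2$, and
$|M(v)|\ge(1-\delta)|L(v)|$. Good vertices are long, by~\eqref{eq:smu}.

\begin{lemma}\label{lem:good}
For every separated set $S\subseteq V(G)$, the probability that no vertex of
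$S$ is good is at most $\exp(-\Delta^\delta|S|)$.
\end{lemma}

The third lemma produces a colouring from a system of weights. In a graph with
a linear order on its vertices, let $N^-(y)$ be the set of neighbours of $y$
that precede $y$.

\begin{lemma}\label{lem:seq}
Let $H$ be a triangle-free graph with a linear order on its vertices, and let
$p_0\colon V(H)\times[k]\to[0,\infty)$. Suppose that for every vertex $y$ there
is $E_y\in(0,\log\Delta]$ such that
\begin{enumerate}[\upshape(a)]
\item\label{it:mass} $\sum_cp_0(y,c)\ge1-\delta$;
\item\label{it:energy} $\sum_cp_0(y,c)\sum_{x\in N^-(y)}p_0(x,c)\le E_y$; and
\item\label{it:spread} $p_0(y,c)\le\Delta^{-42\delta}e^{-4E_y}$ for every $c$.
\end{enumerate}
Then there is a random proper partial colouring $\psi$ of $H$, in which
$\psi(y)=c$ only if $p_0(y,c)>0$, such that for every separated set
$S\subseteq V(H)$ the probability that no vertex of $S$ is coloured is at most
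$\exp(-\Delta^\delta|S|)$.
\end{lemma}

\subsection{Main ideas and proof of Lemma~\ref{lem:glue}}

By Lemma~\ref{lem:glue}, we need a bounded number of compatible steps from
$\sigma$ to a target colouring, valid outside a sparse set $W$.

The natural first step is to clear some colours, by moving their vertices to
other colours in their lists. For Theorem~\ref{thm:sharp} we do just this. By
the symmetry between colours, a fixed set of colours is evenly represented near
most vertices. The exceptions are correlated, however: all the lists in a large
region might favour the colours we wish to clear. This is why that argument
bounds only the total size of $W$.

For Theorem~\ref{thm:log} we avoid this use of symmetry. We first recolour
every vertex from its own list, and then recolour every vertex again from a
smaller palette. The first new colouring is no closer to the target than
$\sigma$ is. Its advantage is that we generate it ourselves, with known
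conditional probabilities, so we can prepare the weights for the second one as
we go. Both are found by a single application of Lemma~\ref{lem:seq} to a
triangle-free graph built on two copies of $G$.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Start from $\rho$. In round $i=1,\dots,T$, recolour the vertices $v$ with
$\dist(v,W)>i$ one at a time, from $\varphi_{i-1}(v)$ to $\varphi_i(v)$. Every
neighbour $u$ of such a vertex has $\dist(u,W)>i-1$. So $u\notin W$, and the
current colour of $u$ is $\varphi_{i-1}(u)$ or $\varphi_i(u)$. Both differ from
$\varphi_i(v)$, so the colouring stays proper. After round $T$ it agrees with
$\tau$ outside $N^T[W]$. We may now change the components of $G[N^T[W]]$ to
$\tau$ one at a time, since all neighbours of a component that lie outside it
are already coloured by $\tau$.
\end{proof}

\subsection{Local occupancy and proof of Lemma~\ref{lem:good}}

The key inequality is~\eqref{eq:occ} below: either a colour is likely to be
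available at $v$, or it is expected to occupy many neighbours of $v$. This is
the form taken here by the local occupancy condition of Davies, Kang, Pirot and
Sereni~\cite{DKPS20}, which grew out of~\cite{DJPR18,Mol19,Ber19}. The
treatment of short lists follows~\cite{HP23}.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Theorem~\ref{thm:count} applies, with $\alpha=\eps/3$, to every induced
subgraph of $G$. Let $A$ be an independent set. A colouring of $G-A$ in which
every vertex of $A$ is short has at most $\Delta^{\delta|A|}$ extensions to
$G$. Hence
\[
 \Pr(\text{all of $A$ is short})
 \le\frac{\Delta^{\delta|A|}\,|\cC_k(G-A)|}{|\cC_k(G)|}
 \le\Delta^{(\delta-\eps/6)|A|}\le\Delta^{-2\delta|A|}.
\]
Since $G$ is triangle-free and $S$ is separated, the neighbourhoods $N(v)$ for
$v\in S$ are disjoint, and their union $N(S)$ is independent. Let
$j=\lceil\Delta^{1-\delta}\rceil$. For $S'\subseteq S$, a union bound over the
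choices of $j$ neighbours of each vertex gives
\begin{equation}\label{eq:crowded}
 \Pr(\text{all of $S'$ is crowded})
 \le\left(\frac{e\Delta}{j}\Delta^{-2\delta}\right)^{j|S'|}\le e^{-j|S'|}.
\end{equation}

Reveal the colours outside $N(S)$, and then the colours of the short vertices
of $N(S)$. Call this information $\cF$. It determines the loads at every
$v\in S$, and whether $v$ is crowded. Given $\cF$, the long vertices of $N(S)$
have independent colours, uniform on their lists. In particular, the events
that the vertices of $S$ are good are conditionally independent.

Fix $v\in S$ that is not crowded. At least $k-j$ colours appear on no short
neighbour of $v$. For such a colour $c$, the probability
$\Pr(c\in L(v)\mid\cF)$ is the product of $1-1/|L(u)|$ over the long neighbours
$u$ with $c\in L(u)$. Therefore
\begin{equation}\label{eq:occ}
 \exp\bigl(-(1+\Delta^{-\delta})w(v,c)\bigr)
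 \le\Pr(c\in L(v)\mid\cF)\le\exp(-w(v,c)).
\end{equation}
The loads sum to at most $\Delta$, so by convexity
\[
 \EE\bigl(|L(v)|\bigm|\cF\bigr)
 \ge(k-j)\exp\left(-\frac{(1+\Delta^{-\delta})\Delta}{k-j}\right)
 =(1-o(1))\mu.
\]
The upper bound in~\eqref{eq:occ} gives
$\EE(|L(v)\setminus M(v)|\mid\cF)\le\mu\Delta^{-\delta}$. Both variables count
empty bins. By the Chernoff bounds, we have $|L(v)|\ge\mu/2$ and
$|L(v)\setminus M(v)|\le\delta\mu/2$, and so $v$ is good, except with
conditional probability at most
$e^{-\mu/24}+e^{-\delta\mu/12}\le\exp(-\Delta^{\eps/4})$.

Now sum over the possible sets $S'$ of crowded vertices of $S$,
using~\eqref{eq:crowded}. The probability that no vertex of $S$ is good is at
most
\[
 \bigl(e^{-j}+\exp(-\Delta^{\eps/4})\bigr)^{|S|}\le\exp(-\Delta^\delta|S|).
 \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:seq}}

The reweighting rule below goes back to Johansson~\cite{Joh96}. A version that
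treats one vertex at a time was introduced by Martinsson~\cite{Mar25} for
fractional colouring, and Brada\v{c}, Fox, Steiner, Sudakov and
Zhang~\cite{BFSSZ26} used it with capped weights. The martingale property of
the weights comes from these works. We run the process for all colours at once,
from nonuniform weights, and bound the probability of many simultaneous
failures.

\subsubsection*{The process}
We maintain weights $p(y,c)$, initially equal to $p_0(y,c)$. Set
\[
 d(y,c)=\sum_{x\in N^-(y)}p(x,c),\qquad D_y=2(1+8\delta)E_y,\qquad
 P=\Delta^{-2\delta}.
\]
At the start and after each step, every pair $(y,c)$ with $d(y,c)>D_y$ is
permanently \emph{retired}. The other pairs are \emph{active}.

There is one step for each vertex $z$, taken in order. Let $a(z)$ be the sum of
$p(z,c)$ over the active pairs $(z,c)$. If $a(z)<1/2$, leave $z$ uncoloured and
change nothing. Otherwise put $q_z(c)=p(z,c)/a(z)$ for active $(z,c)$, put
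$q_z(c)=0$ for retired $(z,c)$, and sample $\psi(z)$ from $q_z$. Then, for each
later neighbour $y$ of $z$ and each active pair $(y,c)$, multiply $p(y,c)$ by
\[
 \xi_c=\frac{\one[\psi(z)\ne c]}{1-q_z(c)}.
\]
Note that $\EE\xi_c=1$ given the past.

If $y$ receives colour $c$, then $(y,c)$ has been active throughout and still
has positive weight. So $p_0(y,c)>0$, and no earlier neighbour of $y$ has
colour $c$. Thus $\psi$ is proper. Note also that $p(y,c)$ and $d(y,c)$ do not
change from the step of $y$ onwards.

\subsubsection*{The weights stay small}
We claim that all weights are always at most $P$. This holds initially
by~\ref{it:spread}. Suppose it holds before the step of $z$. Then, up to and
including this step, $q_x(c)\le2p(x,c)\le2P\le\delta$, and so
$1/(1-q_x(c))\le\exp(2(1+\delta)p(x,c))$. If $p(y,c)$ is updated at this step,
then $d(y,c)\le D_y$ just before it. Multiplying together all the updates to
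$p(y,c)$ so far, we find that its new value is at most
\[
 p_0(y,c)\,e^{2(1+\delta)D_y}\le p_0(y,c)\,e^{(4+40\delta)E_y}\le P,
\]
by~\ref{it:spread} and $E_y\le\log\Delta$. This proves the claim. In particular
the process is well defined, and $\xi_c\le2$.

\subsubsection*{Two ways to fail}
Let $Z(y,c)$ be the product $p(y,c)d(y,c)$, with its value frozen from the
moment $(y,c)$ is retired. Let $Z_0(y,c)$ be its initial value, and let $I_y$
be the set of colours $c$ for which $(y,c)$ is initially active. For
$c\notin I_y$ the variable $Z(y,c)$ is constant. For $c\in I_y$ it never
exceeds $2PD_y$, because one step at most doubles $d(y,c)$.

A retired pair satisfies $Z(y,c)\ge D_yp(y,c)$. Hence
\[
 a(y)\ge\sum_cp(y,c)-\frac1{D_y}\sum_cZ(y,c).
\]
Since $1-2\delta-(1+\delta)/(2+16\delta)\ge1/2$, a vertex $y$ is left
uncoloured only if, at the end of the process,
\begin{equation}\label{eq:fail}
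 \text{(i)}\quad\sum_cp(y,c)<1-2\delta
 \qquad\text{or}\qquad
 \text{(ii)}\quad\sum_cZ(y,c)>(1+\delta)E_y.
\end{equation}

\subsubsection*{Two supermartingales}
Let $\theta=\delta/(2P)$ and $\theta_y=\delta/(4PD_y)$, and define
\[
 \Phi_y^{\mathrm{i}}=\prod_{c\in[k]}\bigl(1-\theta p(y,c)\bigr),\qquad
 \Phi_y^{\mathrm{ii}}=\prod_{c\in I_y}\bigl(1+\theta_yZ(y,c)\bigr).
\]
The quantities $\theta p(y,c)$ and $\theta_yZ(y,c)$ in these products lie in
$[0,\delta/2]$.

Consider a step at which a vertex $z$ is coloured, and an active pair $(y,c)$.
If $z\in N^-(y)$, then $p(y,c)$ is multiplied by $\xi_c$. In this case $d(y,c)$
does not change, since $H$ is triangle-free and so $z$ has no neighbour in
$N^-(y)$. If $z\notin N^-(y)$, then $p(y,c)$ does not change, and some of the
terms of $d(y,c)$ are multiplied by $\xi_c$. In all cases, including that of a
retired pair, each of $p(y,c)$ and $Z(y,c)$ changes by $\beta(\xi_c-1)$ for
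some $\beta\ge0$ determined by the past.

So each factor of $\Phi_y^{\mathrm{i}}$ or $\Phi_y^{\mathrm{ii}}$ keeps its
conditional mean, and its new value is a monotone function of
$\one[\psi(z)=c]$. The direction of monotonicity is the same for all factors of
one product. Negative association, with a single ball, shows that
$\Phi_y^{\mathrm{i}}$ and $\Phi_y^{\mathrm{ii}}$ are supermartingales.

If (i) holds in~\eqref{eq:fail}, then by~\ref{it:mass} the total increase of
$\log\Phi_y^{\mathrm{i}}$ during the process is at least
\[
 \theta(1-\delta)-\theta(1+\delta/2)(1-2\delta)
 \ge\frac{\theta\delta}2=\frac{\delta^2}{4P}.
\]
Let $z_0=\sum_{c\in I_y}Z_0(y,c)$. If (ii) holds, then by~\ref{it:energy} the
final value of $\sum_{c\in I_y}Z(y,c)$ exceeds $z_0+\delta E_y$. As
$z_0\le E_y$ and $D_y\le4E_y$, the total increase of
$\log\Phi_y^{\mathrm{ii}}$ is then at least
\[
 \theta_y(1-\delta/4)(z_0+\delta E_y)-\theta_yz_0
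 \ge\frac{\theta_y\delta E_y}2\ge\frac{\delta^2}{32P}.
\]

\subsubsection*{Conclusion}
Let $S$ be separated, and choose one of the alternatives in~\eqref{eq:fail} for
each $y\in S$. The step of $z$ affects the products at $y$ only if
$\dist(z,y)\le2$, and this holds for at most one $y\in S$. Hence the product
over $y\in S$ of the chosen supermartingales is again a supermartingale. By
Markov's inequality, all the chosen alternatives hold with probability at most
$\exp(-\delta^2|S|/(32P))$. Summing over the choices, the probability that no
vertex of $S$ is coloured is at most
\[
 2^{|S|}\exp\bigl(-\delta^2\Delta^{2\delta}|S|/32\bigr)
 \le\exp(-\Delta^\delta|S|).
\]
This proves Lemma~\ref{lem:seq}.\qed

\section{Moves of logarithmic size}\label{sec:log}

\subsection{Proof of Theorem~\ref{thm:log}}

Assume that $k\ge(5+\eps)\Delta/\log\Delta$. Split $[k]$ into sets $K_1$ and
$K_2$ with $|K_2|=\lceil(1+\eps/4)\Delta/\log\Delta\rceil$, so that
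$|K_1|\ge(4+\eps/2)\Delta/\log\Delta$. By Theorem~\ref{thm:molloy} we may fix a
proper colouring $\tau$ of $G$ with colours from $K_2$. We show that $\sigma$
is likely to lie in the $(\Delta^C\log n)$-cluster of $\tau$.

Let $R=\lceil1/\delta\rceil$, and choose a map $b\colon V(G)\to[R]$ with as few
edges $uv$ satisfying $b(u)=b(v)$ as possible. Then each vertex $v$ has at most
$\Delta/R\le\delta\Delta$ neighbours $u$ with $b(u)=b(v)$.

\subsubsection*{The two-layer graph}
Given $\sigma$, let $H$ have vertices $(v,1)$ and $(v,2)$ for each good vertex
$v$. For each ordered pair $u,v$ of adjacent good vertices, join $(u,1)$ to
$(v,1)$, join $(u,2)$ to $(v,2)$, and join $(u,1)$ to $(v,2)$ if
$b(u)\ge b(v)$. The projection from $H$ to $G$ is a homomorphism. So $H$ is
triangle-free, and distances in $H$ are at least the corresponding distances in
$G$.

Order $V(H)$ with the first layer before the second, and with $b$ nondecreasing
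along the second layer. Set
\[
 p_0((v,1),c)=\frac{\one[c\in M(v)]}{|L(v)|},\qquad
 p_0((v,2),c)=\frac{\one[c\in K_1]}{|K_1|}.
\]
The weights at each vertex sum to between $1-\delta$ and $1$, which
gives~\ref{it:mass} of Lemma~\ref{lem:seq}. We check the other two conditions.

Let $y=(v,1)$. Its earlier neighbours all lie in the first layer. For
$c\in M(v)$, their total weight on $c$ is at most $w(v,c)$.
So~\ref{it:energy} holds with $E_y=s+\delta\log\Delta$. The weights at $y$ are
at most $2/\mu\le e^s\Delta^{\delta-1}$. Thus~\ref{it:spread} follows from
\[
 5s\le\frac{5\log\Delta}{5+\eps}\le(1-47\delta)\log\Delta.
\]

Let $y=(v,2)$. Each earlier neighbour is of the form $(u,1)$ with
$b(u)\ge b(v)$, or $(u,2)$ with $b(u)\le b(v)$. There are at most
$(1+\delta)\Delta$ of these, so~\ref{it:energy} holds with
$E_y=(1+\delta)\Delta/|K_1|$. The weights at $y$ are at most
$\Delta^{\delta-1}$. Thus~\ref{it:spread} follows from
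\[
 4E_y\le\frac{(1+\delta)\log\Delta}{1+\eps/8}\le(1-43\delta)\log\Delta.
\]

Let $\psi$ be the partial colouring of $H$ given by Lemma~\ref{lem:seq}. Let
$W$ be the set of vertices $v$ that are not good, or for which $(v,1)$ or
$(v,2)$ is uncoloured. For a separated set $S\subseteq V(G)$, sum over the
three possible reasons for each vertex of $S$ to lie in $W$. Applying
Lemma~\ref{lem:good}, and then Lemma~\ref{lem:seq} conditionally on $\sigma$,
we get
\begin{equation}\label{eq:W}
 \Pr(S\subseteq W)\le\bigl(3\exp(-\Delta^\delta)\bigr)^{|S|}.
\end{equation}

\subsubsection*{The recolouring}
For $0\le j\le R$, define a colouring of $G-W$ by
\[
 \chi_j(v)=\begin{cases}
  \psi(v,2)&\text{if }b(v)\le j,\\
  \psi(v,1)&\text{if }b(v)>j.
 \end{cases}
\]
Let $u,v$ be adjacent and $1\le j\le R$. If $u$ takes its first-layer colour in
$\chi_{j-1}$ or $\chi_j$, and $v$ takes its second-layer colour in one of them,
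then $b(u)\ge j\ge b(v)$. So $(u,1)$ and $(v,2)$ are adjacent in $H$. It
follows that $\chi_{j-1}$ and $\chi_j$ are proper and compatible.

Also, $\chi_0$ is compatible with $\sigma$ because $\chi_0(v)\in L(v)$, and
$\chi_R$ is compatible with $\tau$ because they use disjoint sets of colours.
Thus Lemma~\ref{lem:glue} applies to the sequence
$\sigma,\chi_0,\dots,\chi_R,\tau$, with $T=R+2$.

\subsubsection*{The exceptional components}
We finish with a standard count of connected sets, as in Beck~\cite{Bec91}. Let
$Q$ be a component of $G[N^T[W]]$, and let $W_Q=W\cap V(Q)$. Then
$V(Q)=N^T[W_Q]$, and $W_Q$ is connected in the power $G^{2T+1}$. Let $S$ be a
maximal separated subset of $W_Q$. Every vertex of $W_Q$ is within distance $4$
of $S$. So $S$ is connected in $G^{2T+9}$, and $|V(Q)|\le\Delta^{T+5}|S|$.

Put $h=\lceil\log n\rceil$. If $|V(Q)|>\Delta^{T+5}\log n$, then $|S|\ge h$. In
that case $W$ contains a separated set of size $h$ that is connected in
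$G^{2T+9}$. This power has maximum degree at most $\Delta^{2T+10}$, so it has
at most $n(e\Delta^{2T+10})^h$ connected sets of size $h$. By~\eqref{eq:W}, the
probability that such a component $Q$ exists is at most
\[
 n\bigl(3e\Delta^{2T+10}\exp(-\Delta^\delta)\bigr)^h
 \le n\exp(-\Delta^{\delta/2}h)\le\frac1{n\Delta}.
\]
Otherwise, Lemma~\ref{lem:glue} shows that $\sigma$ and $\tau$ lie in the same
$(\Delta^{T+5}\log n)$-cluster. This proves the theorem with $C=T+5$.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sub:lower}

Let $m=\lfloor\log n/(2k\log k)\rfloor$, so that $k^{km}\le\sqrt n$. Let $F$ be
the graph on $[k]\times[m]$ in which $(i,a)$ and $(j,a')$ are adjacent if
$i\ne j$ and $|a-a'|=1$. It is connected and bipartite, with maximum degree at
most $2k-2$. Call a colouring of $F$ \emph{standard} if it has the form
$(i,a)\mapsto\pi(i)$ for a permutation $\pi$ of $[k]$.

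Any other proper colouring differs from a given standard one on at least $m$
vertices. Indeed, suppose that $(i,a)$ has its colour changed to $\pi(j)$. Then
each of $(j,a-1)$ and $(j,a+1)$ that exists must change too. Repeating this, we
find a changed vertex for every value of the second coordinate.

Take $N=\lfloor n/(km+1)\rfloor$ copies of $F$, and a path on the remaining
vertices. Join the vertex $(1,1)$ of each copy to its own vertex of the path.
The resulting graph $G$ is connected and bipartite, with maximum degree at most
$2k-2$. In a colouring of $G$, let the \emph{type} of a copy be its colouring
if this is standard, and a symbol $*$ otherwise. For large $n$ we have $t<m$,
so the type of each copy is constant on every $t$-cluster.

Choose a colouring of $G$ uniformly at random, and condition on the colours of
the path. The copies are then independent. Each is uniform on a set of at most
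$\sqrt n$ colourings, at least two of which are standard. So it has any given
type with probability at most $1-n^{-1/2}$. Every $t$-cluster therefore has
probability at most $(1-n^{-1/2})^N\le\exp(-n^{1/3})$, for large $n$.\qed

\section{The threshold \texorpdfstring{$\Delta/\log\Delta$}{Delta/log Delta}}
\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. A small fraction of the colour classes of
$\sigma$ induces a graph whose maximum degree is, away from a few vertices,
about the same fraction of $\Delta$. Theorem~\ref{thm:molloy} colours this
graph with fewer colours than $\sigma$ spends on it. So once a few colours have
been cleared, we can rebuild the colouring piece by piece.

Let $r=\lceil200/\eps\rceil$ and $m=r^2$. Split $[k]$ as equally as possible
into $m(m+r)$ \emph{palettes}. Group these into $m$ \emph{batches}
$B_1,\dots,B_m$ of $m+r$ palettes each, and let $B^*=B_1\cup\dots\cup B_r$. In
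this section, implicit constants depend on $\eps$.

\subsection{Even distribution of the colours}

Call a list $L$ \emph{even} if $|L\cap B_i|\le(1+\delta/4)|L|/m$ for every $i$.
An even list has at most a $2/r$ fraction of its colours in $B^*$. The law of
$\sigma$ is invariant under permutations of the colours, so $L(u)$ is a
uniformly random subset of $[k]$ given its size. By the Chernoff bounds,
\begin{equation}\label{eq:even}
 \Pr(u\text{ is long and }L(u)\text{ is not even})
 \le\exp(-\Omega(\Delta^\delta)).
\end{equation}

Call $v$ \emph{fit} if it is good, $L(v)$ is even, and every $c\in M(v)$
satisfies
\begin{equation}\label{eq:fit}
 \sum_{\substack{u\in N(v)\text{ long}\\ c\in L(u),\ \sigma(u)\in B^*}}
 \frac1{|L(u)|}\le\frac{4\log\Delta}{r}.
\end{equation}
We define fitness for $\sigma'$ in the same way. Call $v$ \emph{balanced} if,
for all $i,i'\in[m]$, at most $(1+\delta)\Delta/m^2$ of its neighbours $u$ have
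$\sigma(u)\in B_i$ and $\sigma'(u)\in B_{i'}$.

\begin{lemma}\label{lem:fit}
Each vertex $v$ is balanced, and fit for both $\sigma$ and $\sigma'$, with
probability $1-\exp(-\Omega(\Delta^\delta))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:good} and~\eqref{eq:even}, with the stated probability the
following hold in both colourings: $v$ is good, and every long vertex in $N[v]$
has an even list. It remains to consider~\eqref{eq:fit} and balance.

Reveal both colourings outside $N(v)$. This determines the lists of the
neighbours of $v$, and we may assume that in both colourings $v$ is not crowded
and its long neighbours have even lists. The unrevealed colours are independent
and uniform on their lists.

Fix $c$ with $w(v,c)\le s+\delta\log\Delta$, and note that this is at most
$\log\Delta$. The left side of~\eqref{eq:fit} is a sum of independent variables
in $[0,\Delta^{-\delta}]$, with mean at most $(2/r)\log\Delta$.
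So~\eqref{eq:fit} fails with probability at most
$\exp(-\Omega(\Delta^\delta))$. There are at most $\Delta+1$ colours to
consider, and the same argument applies to $\sigma'$.

For fixed $i,i'$, the expected number of neighbours $u$ with
$\sigma(u)\in B_i$ and $\sigma'(u)\in B_{i'}$ is at most
\[
 (1+\delta/4)^2\Delta/m^2+2\Delta^{1-\delta}\le(1+3\delta/4)\Delta/m^2.
\]
By the Chernoff bounds, $v$ fails to be balanced with probability at most
$\exp(-\Omega(\Delta))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\subsubsection*{Clearing $B^*$}
Let $X$ be the set of vertices $v$ that are fit for $\sigma$ and have
$\sigma(v)\in B^*$. For $v\in X$, let $p_0(v,\cdot)$ be the uniform
distribution on $M(v)\setminus B^*$. This set has size at least
\[
 (1-\delta-2/r)|L(v)|\ge|L(v)|/2\ge\mu/4.
\]
We apply Lemma~\ref{lem:seq} to $G[X]$, in any order.
Condition~\ref{it:mass} is clear. By~\eqref{eq:fit},
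condition~\ref{it:energy} holds with $E_v=(8/r)\log\Delta$.
Condition~\ref{it:spread} holds because
$4/\mu\le4\Delta^{-\eps/3}\le\Delta^{-42\delta-32/r}$. We obtain a partial
colouring $\psi$ of $G[X]$. Define $X'$ and $\psi'$ from $\sigma'$ in the same
way.

Let $W$ consist of the vertices that fail the conclusion of
Lemma~\ref{lem:fit}, together with those left uncoloured by $\psi$ in $X$ or by
$\psi'$ in $X'$. For each vertex $v$,
\begin{equation}\label{eq:Wsmall}
 \Pr(v\in W)\le\exp(-\Delta^{\delta/2}).
\end{equation}
On $G-W$, let $\sigma_1$ agree with $\psi$ on $X$ and with $\sigma$ elsewhere.
Since $\psi(v)\in L(v)\setminus B^*$, the colouring $\sigma_1$ is proper, is
compatible with $\sigma$, and uses no colour of $B^*$.

\subsubsection*{Rebuilding the colouring}
Partition $V(G)\setminus W$ into the $m^2$ \emph{cells}
\[
 U_{ii'}=\{v\notin W:\sigma(v)\in B_i,\ \sigma'(v)\in B_{i'}\}.
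\]
Each cell induces a graph of maximum degree at most $(1+\delta)\Delta/m^2$. By
Theorem~\ref{thm:molloy}, its chromatic number is at most
\[
 \frac{(1+2\delta)\Delta}{m^2\log\Delta}
 \le\left\lfloor\frac{k}{m(m+r)}\right\rfloor.
\]
So for each cell and each palette we may fix a proper colouring of the cell
from that palette. To \emph{move} a cell is to give it this colouring, for a
palette none of whose colours is currently used on $G-W$. A move produces a
proper colouring of $G-W$ that is compatible with the previous one.

Start from $\sigma_1$, in which the $r(m+r)$ palettes of $B^*$ are unused. Move
the $rm$ cells $U_{ii'}$ with $i\le r$ to distinct palettes of $B^*$. This
leaves $r^2=m$ of them unused. For each $i>r$, the colours of $B_i$ now appear
only on the cells $U_{i1},\dots,U_{im}$. Move the $m$ cells with $i=r+1$ to the
remaining palettes of $B^*$, which clears $B_{r+1}$. Then, for
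$i=r+2,\dots,m$ in turn, move the $m$ cells with first index $i$ to palettes of
$B_{i-1}$, which clears $B_i$.

After these $m^2$ moves, each cell has its fixed colouring from a palette of
its own. The same procedure, with the two indices exchanged, takes $\sigma'$ to
another colouring of this kind. Any two such colourings are at most $2m^2$
moves apart. Indeed, there are more palettes than cells, so we can treat the
cells in turn: first move away any other cell that occupies the target palette,
and then move the cell to it.

\subsubsection*{Conclusion}
We have joined the restrictions of $\sigma$ and $\sigma'$ to $G-W$ by at most
$T=4m^2+2$ compatible steps. By Lemma~\ref{lem:glue}, the cluster of $\sigma$
contains a colouring that agrees with $\sigma'$ outside $N^T[W]$. Let
$\eta=\exp(-\Delta^{\delta/3})$. By~\eqref{eq:Wsmall},
\[
 \EE|N^T[W]|\le n\Delta^{T+1}\exp(-\Delta^{\delta/2})\le\eta^2n.
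\]
So $|N^T[W]|\le\eta n$ with probability at least $1-\eta$, by Markov's
inequality. This is the first assertion, with $c=\delta/3$. The second follows
by fixing a value of $\sigma'$ for which the conditional probability of success
is at least $1-\eta$.\qed

\section{Concluding remarks}\label{sec:conc}

In view of Proposition~\ref{prop:lower}, the following seems to be the right
form of Conjecture~\ref{conj:HP} for graphs of arbitrary order. It remains
open.

\begin{conjecture}
Theorem~\ref{thm:log} holds with $1+\eps$ in place of $5+\eps$.
\end{conjecture}

The constant $5$ arises twice in our proof, both times as $4+1$. The $4$ is the
coefficient in condition~\ref{it:spread} of Lemma~\ref{lem:seq}. In the first
layer, the additional $1$ accounts for the shrinking of the lists from $k$ to
about $ke^{-s}$. In the second, it pays for the colours reserved for $\tau$.
Even lowering the coefficient $4$ to $1$ would therefore give only $2+\eps$ by
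this route.

The proof of Theorem~\ref{thm:sharp} has neither loss, but it has no analogue
of~\eqref{eq:W}. The bound~\eqref{eq:even} comes from a global symmetry, and it
says nothing about the joint behaviour of distant vertices. A proof of the
conjecture along these lines would have to deal with large regions in which the
lists are all uneven.

\begin{thebibliography}{99}

\bibitem{AC08}
D.~Achlioptas and A.~Coja-Oghlan.
Algorithmic barriers from phase transitions.
In \emph{Proc.\ 49th IEEE FOCS}, 793--802, 2008.

\bibitem{Bec91}
J.~Beck.
An algorithmic approach to the Lov\'asz local lemma.~I.
\emph{Random Structures Algorithms}, 2:343--365, 1991.

\bibitem{Ber19}
A.~Bernshteyn.
The Johansson--Molloy theorem for DP-coloring.
\emph{Random Structures Algorithms}, 54:653--664, 2019.

\bibitem{BBP21}
M.~Bonamy, N.~Bousquet, and G.~Perarnau.
Frozen $(\Delta+1)$-colourings of bounded degree graphs.
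\emph{Combin.\ Probab.\ Comput.}, 30:330--343, 2021.

\bibitem{BFSSZ26}
D.~Brada\v{c}, J.~Fox, R.~Steiner, B.~Sudakov, and S.~Zhang.
Coloring small locally sparse degenerate graphs and related problems.
arXiv:2601.15245, 2026.

\bibitem{CHJ08}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Connectedness of the graph of vertex-colourings.
\emph{Discrete Math.}, 308:913--919, 2008.

\bibitem{DJPR18}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts.
On the average size of independent sets in triangle-free graphs.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 146:111--124, 2018.

\bibitem{DKPS20}
E.~Davies, R.~J. Kang, F.~Pirot, and J.-S. Sereni.
Graph structure via local occupancy.
arXiv:2003.14361, 2020.

\bibitem{DR98}
D.~Dubhashi and D.~Ranjan.
Balls and bins: a study in negative dependence.
\emph{Random Structures Algorithms}, 13:99--124, 1998.

\bibitem{FJP16}
C.~Feghali, M.~Johnson, and D.~Paulusma.
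A reconfigurations analogue of Brooks' theorem and its consequences.
\emph{J.\ Graph Theory}, 83:340--358, 2016.

\bibitem{GZ26}
A.~Galanis and X.~Zhang.
Sampling colourings of $G(n,d/n)$ down to non-reconstruction.
arXiv:2611.40185, 2026.

\bibitem{HP23}
E.~Hurley and F.~Pirot.
Uniformly random colourings of sparse graphs.
In \emph{Proc.\ 55th ACM STOC}, 2023. arXiv:2303.15367.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{Jer95}
M.~Jerrum.
A very simple algorithm for estimating the number of $k$-colorings of a
low-degree graph.
\emph{Random Structures Algorithms}, 7:157--165, 1995.

\bibitem{Joh96}
A.~Johansson.
Asymptotic choice number for triangle free graphs.
DIMACS Technical Report 91-5, 1996.

\bibitem{Mar25}
A.~Martinsson.
Triangle-free $d$-degenerate graphs have small fractional chromatic number.
arXiv:2501.18238, 2025.

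\bibitem{Mol19}
M.~Molloy.
The list chromatic number of graphs with small clique number.
\emph{J.\ Combin.\ Theory Ser.\ B}, 134:264--284, 2019.

\end{thebibliography}

\end{document}
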